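# Complete spacelike self-shrinkers with parallel principal normal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study complete spacelike self-shrinkers with non-null mean curvature vector and parallel principal normal, in any codimension and signature. We prove that the mean curvature vector is always spacelike. We classify these shrinkers with no further hypothesis in dimension at most six, and in every dimension when they are proper. In particular, Huisken's classification of mean convex self-shrinkers in $\mathbb R^{m+1}$, $m\le 6$, needs only completeness.

## 1. Introduction

Let $\mathbb E$ be $\mathbb R^N$ with a nondegenerate symmetric bilinear form $\langle\cdot,\cdot\rangle$ of any signature. Let $F:M^m\to\mathbb E$ be a spacelike immersion of a connected manifold, with second fundamental form $A$ and mean curvature vector $H=\operatorname{tr}A$. It is a *self-shrinker* if $H=-F^\perp$. We consider the condition

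**(P)** $\langle H,H\rangle$ never vanishes, and $H/|\langle H,H\rangle|^{1/2}$ is parallel in the normal bundle.

Call $F$ *standard* if there are a spacelike subspace $W$ of dimension $m-r$, with $1\le r\le m$, and an isometry $M\cong\Sigma^r\times W$ such that $F(y,w)=F_\Sigma(y)+w$, where $F_\Sigma:\Sigma\to W^\perp$ is one of the following:

1. a complete spacelike minimal immersion into the hyperquadric $\{\langle x,x\rangle=r\}$;
2. an Abresch–Langer curve in a spacelike plane. By this we mean any complete, non-straight self-shrinking curve, closed or not [AL, Ha].

Standard immersions are complete self-shrinkers satisfying (P). The problem is the converse.

### Previous results

For Euclidean hypersurfaces, Huisken [Hu] proved the converse under polynomial volume growth and curvature bounds. Colding and Minicozzi [CM] removed the curvature bounds. Rimoldi [R] replaced volume growth by $\int|A|^2e^{-|F|^2/2}<\infty$. Without any growth assumption, Cheng, Li and Wei [CLW] recently classified the complete shrinking hypersurfaces of positive constant scalar curvature.

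In higher Euclidean codimension, Smoczyk [S] treated the compact case and the case of uniformly bounded geometry. Li and Wei [LW] assumed polynomial volume growth and a bound on the part of $A$ orthogonal to $H$. For complete Euclidean shrinkers, polynomial extrinsic volume growth is equivalent to properness [CZ].

In arbitrary signature, Adames [A] proved the converse for compact $M$. He also proved it for unbounded $F(M)$ under all of the following assumptions:

- $F(M)$ is "mainly positive", meaning that at infinity it stays on the spacelike side of the light cone, at a definite angle from it;
- $A$ and all its derivatives are bounded;
- the volume and $|\langle H,H\rangle|^{-1/2}$ grow polynomially;
- $F$ is inverse Lipschitz, and hence proper.

Under these assumptions he excluded timelike $H$. When the whole normal bundle is negative definite, Chen and Qiu [CQ] showed that complete spacelike shrinkers are affine.

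### New results

**Theorem A.** *A complete spacelike self-shrinker satisfying* (P) *has $\langle H,H\rangle>0$.*

**Theorem B.** *A complete spacelike self-shrinker $F:M^m\to\mathbb E$ satisfying* (P) *is standard if any one of the following holds:*

- **(a)** *$m\le6$;*
- **(b)** *$F$ is proper;*
- **(c)** *$\mathbb E$ is Euclidean and $|A|\le C|H|+\eta(|F|)$, where $C$ is a constant, $\eta$ is continuous, and $\eta(t)/t\to0$ as $t\to\infty$.*

**Corollary C.** *Let $M^m\to\mathbb R^{m+1}$ be a complete two-sided self-shrinker with nonnegative mean curvature. Suppose that $m\le6$, or that the scalar curvature is bounded below. Then its image is a hyperplane, $S^r(\sqrt r)\times\mathbb R^{m-r}$, or $\Gamma\times\mathbb R^{m-1}$ with $\Gamma$ an Abresch–Langer curve.*

*In particular, every complete shrinking hypersurface of positive scalar curvature is $S^r(\sqrt r)\times\mathbb R^{m-r}$ with $r\ge2$.*

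Part (b) contains the classifications of Adames and of Li–Wei, and removes all their auxiliary hypotheses except properness. Part (a) removes properness too; to my knowledge it is new even for Euclidean hypersurfaces. Part (c) contains Smoczyk's noncompact theorem. Corollary C removes the constancy assumption from [CLW]. I do not settle the nonproper case in dimension $m\ge7$ beyond (c).

Part (b) covers shrinkers that [A] excludes. For example, let $F(s,t)=(e^{is},e^{it};\,te^{is},se^{it})$. Here the first $\mathbb C^2$ is Euclidean, and the second is a totally null subspace orthogonal to it. This is a complete, proper, standard shrinker with $\langle F,F\rangle\equiv2$, so it is not mainly positive.

### Tools

Besides standard elliptic theory, we use three results.

- **Stable Bernstein theorem.** A complete, connected, two-sided, stable minimal immersion $M^m\to\mathbb R^{m+1}$ with $2\le m\le6$ is a hyperplane. This is due to do Carmo–Peng, Fischer-Colbrie–Schoen and Pogorelov ($m=2$), Chodosh–Li ($m=3$), Chodosh–Li–Minter–Stryker ($m=4$), Mazet [M] ($m=5$), and Hong–Li–Wang ($m=6$). See the preprint [HLW, Corollary 1.2]. We use it only for (a), and only in dimension $m$.
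- **Sacksteder's theorem** [Sa]. A complete orientable Euclidean hypersurface whose sectional curvatures are nonnegative and not all zero is embedded as the boundary of a convex set.
- **Hartman–Nirenberg theorem** [HN]. An isometric immersion $\mathbb R^k\to\mathbb R^{k+1}$ is a cylinder over a plane curve.

The proof has two main ingredients. First, the relevant scalar equations restrict to the leaves of a nullity foliation. These leaves are complete Euclidean hypersurfaces with polynomial weights, so neither the signature nor the size of the rest of $A$ matters. This uses the classical splitting tensor of Ferus and others. Second, a penalised maximum principle gives convexity without volume bounds. It follows the blow-up approach to convexity of White and uses Hamilton's strong maximum principle for tensors.

## 2. Basic identities

From now on $F$ is a complete spacelike self-shrinker satisfying (P). Locally it is the graph of a solution of an analytic elliptic system, so it is real analytic. Let $D$ denote the flat derivative. Write
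$$H=-hn,\qquad h>0,\qquad \langle n,n\rangle=\epsilon=\pm1,$$
$$A(X,Y)=-\langle BX,Y\rangle n+S(X,Y),\qquad S\perp n.$$
Then $\operatorname{tr}B=h$, $\operatorname{tr}S=0$ and $D_Xn=\epsilon BX$. We also regard $S$ as a normal-valued endomorphism. Since $n$ is parallel, $B$ and $S$ are Codazzi tensors, and the Ricci equation gives $SB=BS$.

Put $f=\frac12\langle F,F\rangle$ and $\mathcal L=\Delta-\nabla_{\nabla f}$. Differentiating $F=\nabla f+hn$ gives
$$\nabla^2f=I-\epsilon hB,\qquad \nabla h=B\nabla f,\qquad S(\nabla f,\cdot)=0. \tag{1}$$
Differentiating again and using Codazzi,
$$\nabla^2h=\nabla_{\nabla f}B+B-\epsilon hB^2,\qquad \nabla_{\nabla f}S=-S+\epsilon hSB.$$
The trace of the last equation is $\operatorname{tr}(SB)=0$.

Let $S_\beta$ be the components of $S$ in an orthonormal frame with signs $\epsilon_\beta$. Simons' identity reads
$$\Delta B=\nabla^2h+\epsilon(hB^2-|B|^2B)+\sum_\beta\epsilon_\beta\big(S_\beta BS_\beta-S_\beta^2B-\operatorname{tr}(S_\beta B)S_\beta\big),$$
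and the sum vanishes. Hence, as in [S, LW],
$$\mathcal Lf=m-2f,\qquad \mathcal Lh=(1-\epsilon|B|^2)h,\qquad \mathcal LB=(1-\epsilon|B|^2)B. \tag{2}$$

Let $\mathcal N_x=\{T\in T_xM:S(T,\cdot)=0\}$. This space is $B$-invariant and contains $\nabla f$ and $\nabla h$. Let $k$ be its least dimension. By analyticity, $M_0=\{\dim\mathcal N=k\}$ is open and dense. On $M_0$ the distribution $\mathcal N$ is totally geodesic, because for sections $T,T'$ of $\mathcal N$,
$$S(\nabla_TT',X)=-(\nabla_TS)(T',X)=-(\nabla_XS)(T,T')=0.$$

## 3. Proof of Theorem A

For every $x$, the velocity of the geodesic $t\mapsto\exp_x(t\nabla h)$ lies in $\mathcal N$ for all $t$. Indeed, for $x\in M_0$ this holds for small $t$, hence for all $t$ by analyticity. It then holds for all $x$ by continuity.

Suppose $\epsilon=-1$. For $T\in\mathcal N$, the Gauss equation and (1) give
$$\operatorname{Ric}(T,T)+\nabla^2f(T,T)=|T|^2+|BT|^2\ge0. \tag{3}$$
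By (2), $\mathcal Lh\ge h^3/m$. So $G=-1/h$ satisfies
$$\mathcal LG\ge h\,\big(1/m-2|\nabla G|^2\big). \tag{4}$$

Fix $o\in M$. For $\delta>0$, let $x_\delta$ maximise $G-\delta\,d(o,\cdot)$. Then $h(x_\delta)\ge h(o)$, and $G(x_\delta)\to\sup G$ as $\delta\to0$. By (4), $G$ has no maximum. Hence $\ell=d(o,x_\delta)>2$ for small $\delta$.

Let $\gamma$ be a unit speed minimising geodesic from $o$ to $x_\delta$. Following Calabi, put $\rho=1+d(\gamma(1),\cdot)$. This function is smooth near $x_\delta$, and $G-\delta\rho$ has a maximum there. Thus $\nabla G(x_\delta)=\delta\gamma'(\ell)$. By the first paragraph, $\gamma'\in\mathcal N$ along all of $\gamma$.

The second variation formula with the cutoff $\min(t-1,1)$ on $[1,\ell]$, followed by (3), gives
$$\Delta\rho(x_\delta)\le C-\int_2^\ell\operatorname{Ric}(\gamma',\gamma')\,dt\le C'+\langle\nabla f,\gamma'(\ell)\rangle.$$
The constants depend only on the ball of radius $2$ about $o$. So $\mathcal LG(x_\delta)\le C'\delta$. For small $\delta$, (4) now gives $h(o)(1/m-2\delta^2)\le C'\delta$, a contradiction. ∎

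## 4. Reduction to one scalar function

From now on $\epsilon=1$. Put $U=B/h$ and $Q=|U|>0$. By (2), $\mathcal LU+2\nabla_{\nabla\log h}U=0$. Therefore
$$Q\big(\mathcal LQ+2\langle\nabla\log h,\nabla Q\rangle\big)=|\nabla U|^2-|\nabla Q|^2\ge0. \tag{5}$$

**Lemma 1.** *Let $K$ be a parallel distribution on a complete manifold, and let $Z$ be a section of $K$ with $\nabla_XZ=X$ for all $X\in K$. If a bundle-valued Codazzi tensor $\Phi$ satisfies $\Phi(Z,\cdot)=0$, then $\Phi(K,\cdot)=0$.*

*Proof.* For $X\in K$ we have $(\nabla_Z\Phi)(X,Y)=(\nabla_X\Phi)(Z,Y)=-\Phi(X,Y)$. Along $\gamma(t)=\exp_x(-tZ)$ we have $Z=(t-1)\gamma'$. Take $X\in K$ and $Y$ parallel along $\gamma$. Then $(t-1)\Phi(X,Y)$ is parallel. It vanishes at $t=1$, hence at $t=0$. ∎

**Proposition 2.** *If $Q$ is constant, then $F$ is standard and $Q^{-2}\in\{1,\dots,m\}$.*

*Proof.* By (5), $U$ is parallel, and so is $K=\ker B$. Let $Z$ be the $K$-component of $\nabla f$. By (1), $\nabla_XZ=X$ for $X\in K$. Also $Z\in\mathcal N$, since $\mathcal N$ is $B$-invariant. Lemma 1 gives $S(K,\cdot)=0$, hence $A(K,\cdot)=0$.

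It follows that $dF(K)$ is a fixed spacelike subspace $W$. Each $w\in W$ defines a parallel vector field on $M$, whose flow translates $F$ by $tw$. These flows split $M$ as $\Sigma^r\times W$, where $\Sigma=F^{-1}(W^\perp)$ is a complete shrinker on which $B$ is invertible.

The Codazzi equation for $B=hU$ reads $(Xh)UY=(Yh)UX$. So either $r=1$ or $h$ is constant.

If $r=1$, then $S=0$ and $Q=1$. The curve $\Sigma$ lies in the fixed spacelike plane spanned by its tangent and $n$.

If $h$ is constant, then (1) gives $\nabla f=0$ and $hB=I$ on $\Sigma$. Thus $\langle F,F\rangle=h^2=r=Q^{-2}$ and $H=-F$ on $\Sigma$. This says that $\Sigma$ is minimal in the hyperquadric. ∎

It remains to prove that $Q$ is constant under each of (a), (b), (c).

## 5. The leaves

Let $\mathcal D\subset\mathcal N$ be a totally geodesic, $B$-invariant distribution on an open set, with $\nabla f\in\mathcal D$. Put
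$$V=\mathcal D\oplus\mathbb Rn,\qquad \mathcal H=\mathcal D^\perp\subset TM.$$
By the Gauss and Weingarten formulas, $V$ and $\mathcal H$ are constant subspaces of $\mathbb E$ along each leaf $L$. Both are positive definite, and $F=\nabla f+hn\in V$. Thus $L$ is a hypersurface of the Euclidean space $V$, with unit normal $n$ and shape operator $B|_{\mathcal D}$.

For a section $v$ of $V$, define $C_v\in\operatorname{End}\mathcal H$ by $C_vX=\pi_{\mathcal H}D_Xv$. This is tensorial in $v$, and $C_F=I$, $C_n=B|_{\mathcal H}$. Fix $o\in L$, and let $J:V\to\operatorname{End}\mathcal H$ be the linear map $J(v)=C_v|_o$.

**Lemma 3.** *Along $L$, $J(F)$ is invertible, and for $X,Y\in\mathcal H$,*
$$C_v=J(v)J(F)^{-1},\qquad S(J(F)X,Y)=S_o(X,Y). \tag{6}$$
*Put $\omega=\det J(F)\,e^{-f}$. If $\nabla u$ is a section of $\mathcal D$, then along $L$,*
$$\omega\,\mathcal Lu=\operatorname{div}_L(\omega\nabla u). \tag{7}$$

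*Proof.* Take local sections $v$ of $V$ and $X,Y$ of $\mathcal H$ that are constant along leaves. For a section $T$ of $\mathcal D$, the $\mathcal H$-component of $[T,X]=-D_XT$ is $-C_TX$. Hence
$$D_T(C_vX)=\pi_{\mathcal H}D_{[T,X]}v=-C_vC_TX. \tag{8}$$
So $E_v=C_vJ(F)-J(v)$ solves the linear system $D_TE_v=-C_vE_T$ and vanishes at $o$. Therefore $E\equiv0$. Taking $v=F(o)$ shows that $J(F)$ is invertible.

The Codazzi equation gives $D_T(S(X,Y))=(\nabla_XS)(T,Y)=-S(C_TX,Y)$. Together with $C_TJ(F)=J(T)$, this shows that $S(J(F)X,Y)$ is constant along $L$.

Finally, $\Delta u=\Delta_Lu+\operatorname{tr}C_{\nabla u}$ and $\operatorname{tr}C_T=T\log\det J(F)$. This gives (7). ∎

**Lemma 4.** *Take $\mathcal D=\mathcal N$ on $M_0$.*

1. *If $J(v)$ is symmetric, each of its eigenspaces has dimension at least two.*
2. *On $M$ we have $\operatorname{tr}(SB^j)=0$ for all $j\ge0$. Equivalently, $S$ is trace-free on each eigenspace of $B$.*
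3. *$\nabla|B|^2\in\mathcal N$, and hence $\nabla Q\in\mathcal N$.*
4. *Each leaf is a closed embedded analytic submanifold of $M$, and hence complete.*

*Proof.* (1) and (2). Since $\langle F,n\rangle>0$, the cone over $F(L)$ is a neighbourhood of $F(o)$ in $V$. By (6), the form $S_o(J(w)^{-1}\cdot,\cdot)$ is symmetric and trace-free for $w$ in this cone. Put $w=F(o)+tv$ and expand in $t$. We find that $S_o(J(v)^j\cdot,\cdot)$ is symmetric and trace-free for all $v$ and $j$.

Taking $v=n(o)$ proves (2) on $M_0$, hence on $M$. If $\Pi$ is an eigenprojection of a symmetric $J(v)$, then $S_o(\Pi\cdot,\cdot)$ is symmetric and trace-free. If $\Pi$ had rank one, this form would vanish, contradicting $\mathcal H\cap\mathcal N=0$.

(3) Work on the dense open set where the eigenvalues $b_a$ of $B$ have locally constant multiplicities. The eigenprojections $\Pi_a$ commute with $S$ and satisfy $\Pi_a(\nabla_XB)\Pi_a=(Xb_a)\Pi_a$. So part (2) gives
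$$\operatorname{tr}(SB^j\nabla_XB)=0\quad\text{for all }j.$$
Differentiating $\operatorname{tr}(SB^2)=0$ then gives $\operatorname{tr}(B^2\nabla_XS)=0$. By the Codazzi equations, in an orthonormal frame,
$$\sum_i\nabla_i(SB^2)_{il}=\operatorname{tr}(S\nabla_{Be_l}B)+\operatorname{tr}(SB\nabla_{e_l}B)=0,$$
$$\sum_i\nabla_i(B^2S)_{il}=S\big(B\nabla h+\tfrac12\nabla|B|^2,e_l\big)+\operatorname{tr}(B^2\nabla_{e_l}S)=\tfrac12S(\nabla|B|^2,e_l).$$
Since $SB^2=B^2S$, the claim follows.

(4) Let $x_j\in L$ converge to $x\in M$. Then the fixed space $\mathcal H$ lies in $T_xM$, and $S_x(J(F(x))X,Y)=S_o(X,Y)$ on $\mathcal H$. Hence $\mathcal N_x\cap\mathcal H=0$, so $x\in M_0$. By continuity, the leaf through $x$ has the same $V$ and $\mathcal H$ as $L$.

The analytic map $\pi_{\mathcal H}\circ F:M\to\mathcal H$ is a submersion near $x$ and vanishes on both leaves. Near $x$ its zero set is a $k$-manifold, so it coincides with a piece of the leaf through $x$. This piece contains $x_j$ for large $j$. Thus $x\in L$, and $L$ equals the zero set near $x$. ∎

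## 6. Integration on a leaf

The next lemma applies the weighted stability argument of [CM] on a submanifold.

**Lemma 5.** *Let $L$ be complete and isometrically immersed in $M$, with $\nabla h$ and $\nabla Q$ tangent to $L$. Let $\omega$ be a smooth function on $L$, nonzero almost everywhere, such that (7) holds for $u=h$ and $u=Q$. Put $d\mu=|\omega|\,d\mathrm{vol}_L$. If the intrinsic balls $\mathbb B_R$ about some point satisfy $\mu(\mathbb B_R)=o(R^2)$, then $\nabla Q=0$ along $L$.*

*Proof.* The function $|\omega|$ is locally Lipschitz and satisfies (7) almost everywhere. So we may integrate by parts against $\mu$.

Let $\zeta$ be Lipschitz with compact support. Multiply the equation for $h$ in (2) by $\zeta^2/h$, and multiply (5) by $\zeta^2h^2$. Integration and Cauchy–Schwarz give
$$\int|B|^2\zeta^2\,d\mu\le\int(\zeta^2+|\nabla\zeta|^2)\,d\mu,\qquad \int\zeta^2h^2|\nabla Q|^2\,d\mu\le4\int|B|^2|\nabla\zeta|^2\,d\mu.$$
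With linear cutoffs, these yield
$$\int_{\mathbb B_R}h^2|\nabla Q|^2\,d\mu\le 8R^{-2}\mu(\mathbb B_{2R+1})\to0.\qquad ∎$$

**Proposition 6.** *$Q$ is constant in each of these cases:* (i) *$F$ is proper;* (ii) *$B\ge0$;* (iii) *$df\wedge dh\equiv0$.*

*Proof.* For (i) and (ii), let $L$ be any leaf of $\mathcal N$ in $M_0$. If $k=0$, Lemma 4(3) already gives $\nabla Q=0$. Otherwise, by Lemmas 3 and 4, we only need the growth condition of Lemma 5. On $V$ we have $f=|F|^2/2$, and $\det J$ is a polynomial. Hence
$$|\omega|\le Ce^{-|F|^2/4}. \tag{9}$$

(i) By Lemma 4(4), $f|_L$ is proper. For regular values $t$, equations (2) and (7) give
$$\int_{\{f\le t\}}(m-2f)\,d\mu=\int_{\{f=t\}}\omega|\nabla f|\ge0.$$
Hence $\mu\{m<f\le t\}\le\mu\{f\le m\}$, so $\mu(L)<\infty$.

(ii) The hypersurface $L\to V$ has nonnegative sectional curvature. If it is not flat, it is proper by Sacksteder's theorem, and we argue as in (i).

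If it is flat, which includes $k=1$, apply Hartman–Nirenberg. The universal cover is $\mathbb R\times\mathbb R^{k-1}$, immersed by $(s,y)\mapsto c(s)+y$ with $c(s)\perp y$. By (9), $|\omega|\le Ce^{-|y|^2/4}$. So $\mu(\mathbb B_R)=O(R)$ on the cover, and Lemma 5 applies there.

(iii) If $f$ is constant, then $hB=I$ and we are done. Otherwise take $\mathcal D=\mathbb R\nabla f$ on the dense open set $\{\nabla f\ne0\}$. By (1), $\mathcal D$ is $B$-invariant and totally geodesic.

Locally $h$ is a function of $f$. So are $|\nabla f|^2=2f-h^2$ and $\mathcal Lf$, and therefore so is $|B|^2=1-\mathcal Lh/h$. Thus $\nabla Q\in\mathcal D$.

Extend a leaf to a complete geodesic $\mathbb R\to M$. By analyticity, its image stays in the plane $V$, the fields $\nabla h$ and $\nabla Q$ stay tangent to it, and (7) persists for $u=h,Q$. The weight $\omega=\det J(F)e^{-f}$ has isolated zeros and is bounded by (9). Lemma 5 applies. ∎

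Propositions 2 and 6(i) prove **Theorem B(b)**.

## 7. Convexity without volume bounds

**Proposition 7.** *Suppose that* (c) *holds, or that $M$ is a Euclidean hypersurface with $2\le m\le6$. Then $B\ge0$.*

### Limits

Let $(M_j,F_j,y_j)$ be complete pointed Euclidean shrinkers satisfying (P), and let $\lambda_j\ge1+|F_j(y_j)|$. The rescaled immersions $\tilde F_j=\lambda_j(F_j-F_j(y_j))$ satisfy
$$H=-\Xi^\perp,\qquad \Xi=a+c\tilde F_j,\qquad a=F_j(y_j)/\lambda_j,\quad c=\lambda_j^{-2}.$$
Their $h$ and $B$ solve
$$\Delta u-\nabla_{\Xi^\top}u+(|B|^2-c)u=0. \tag{10}$$

Suppose the rescaled second fundamental forms are uniformly bounded on intrinsic balls of each fixed radius about $y_j$. Schauder estimates for local graphs then bound all derivatives. A subsequence converges smoothly, in the pointed sense, to a complete immersion with base point $o$. The quantities $a,c,n,B,S$ converge too.

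By Harnack's inequality, we may assume that $h/h(y_j)$ converges to a positive solution $v$ of (10). In the limit $h=h(o)v$, so either $h>0$ or $h\equiv0$. The same discussion applies without rescaling when $F_j(y_j)$ is bounded.

We will also use the following fact:
$$\text{if }h\equiv0\text{ and }c>0,\text{ then }A\equiv0. \tag{11}$$
Indeed, $\Xi$ is then tangent and $D_X\Xi=cX$. So $\nabla\Xi=cI$ and $A(\Xi,\cdot)=0$, and Lemma 1 applies with $K=TM$ and $Z=\Xi/c$.

### Proof of Proposition 7

**Step 1: a linear curvature bound.** We claim that
$$|A|\le C(1+|F|). \tag{12}$$
Under (c), this follows from $h\le|F|$.

In the hypersurface case, suppose instead that $r_j|A|(x_j)\to\infty$, where $r_j=(1+|F(x_j)|)^{-1}$. Let $y_j$ maximise $(r_j-d(x_j,\cdot))|A|$ on the closed ball of radius $r_j$ about $x_j$. Put $\lambda_j=|A|(y_j)$ and $s_j=r_j-d(x_j,y_j)$. Then
$$\lambda_js_j\to\infty,\qquad \frac{\lambda_j}{1+|F(y_j)|}\to\infty,\qquad |A|\le2\lambda_j\ \text{ on }\mathbb B_{s_j/2}(y_j).$$
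The rescaled limit has $\Xi=0$. So it is a complete two-sided minimal hypersurface with $|A|(o)=1$. It carries the positive Jacobi field $v$, so it is stable. This contradicts the stable Bernstein theorem.

**Step 2: penalised maxima have large curvature.** Let $\kappa$ be the least eigenvalue of $B$. Suppose for contradiction that
$$\theta=\sup_M(-\kappa/h)\in(0,\infty].$$
Put $\alpha=1/(2m)$. For $0<\tau<\theta$, consider
$$G_\tau=(-\kappa-\tau h)e^{-\alpha f}.$$
Its supremum is positive. By (12), the supremum is finite and $F$ is bounded along a maximising sequence.

Take a pointed limit along this sequence, without rescaling. We obtain a complete shrinker $(M_\tau,y_\tau)$ on which $G_\tau$ attains a positive maximum at $y_\tau$. It is not totally geodesic, so $h>0$ by (11), and (P) holds. It inherits (12) with the same constant. It also inherits (c) when that is assumed, and $B+\theta hI\ge0$ when $\theta<\infty$.

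Extend a unit $\kappa$-eigenvector $e$ at $y_\tau$ by radial parallel transport, and put $w=-\langle Be,e\rangle-\tau h$. Then $\log w-\alpha f$ has a local maximum at $y_\tau$, and $\mathcal Lw=(1-|B|^2)w$ at that point. Hence, at $y_\tau$,
$$\nabla w=\alpha w\nabla f \tag{13}$$
and $1-|B|^2-\alpha^2|\nabla f|^2\le\alpha(m-|F|^2)$. The latter implies
$$|B|^2\ge\tfrac12+\alpha(1-\alpha)|F|^2\quad\text{at }y_\tau. \tag{14}$$

Now let $\tau\uparrow\theta$ along a sequence, and rescale $(M_\tau,y_\tau)$ by $\lambda=1+|F(y_\tau)|$. By (12), a subsequence has a limit $M_\infty$, with $|a|+\sqrt c=1$. By (14), $B(o)\ne0$.

**Step 3: $h>0$ on $M_\infty$ is impossible.** Suppose $h>0$. Since $-\kappa>\tau h$ at $y_\tau$, we get $\theta<\infty$. The tensor $P=B+\theta hI$ is nonnegative, solves (10), and has a nontrivial kernel at $o$.

For each $j$, the sum of the $j$ least eigenvalues of $P$ is a nonnegative supersolution of (10) in the barrier sense. By the strong maximum principle, $E=\ker P$ has constant positive rank. For a section $X$ of $E$, (10) gives
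$$0=\langle(\Delta P)X,X\rangle=2\sum_i\langle P\nabla_iX,\nabla_iX\rangle.$$
So $E$ is parallel, and the mixed sectional curvatures between $E$ and $E^\perp$ vanish.

On the other hand, $E$ is an eigenspace of $B$ with negative eigenvalue. The identity $SB=BS$ and Lemma 4(2) pass to the limit, so $A(E,E^\perp)=0$ and $\operatorname{tr}_ES=0$. By the Gauss equation, the sum of the mixed sectional curvatures is
$$(\operatorname{tr}_EB)(h-\operatorname{tr}_EB)<0.$$
This is a contradiction.

**Step 4: $h\equiv0$ on $M_\infty$ is impossible.** Suppose $h\equiv0$. By (11), $c=0$, so $|F(y_\tau)|\to\infty$. Under (c), this gives $|A|(o)\le Ch(o)=0$, a contradiction.

It remains to treat hypersurfaces with $m\le6$. The constant unit vector $\Xi=a$ is tangent to $M_\infty$. So $M_\infty=M'\times\mathbb R$ is a minimal cylinder, with $a=\partial_z$. By (12) it has bounded second fundamental form. Since $B(o)$ is nonzero and trace-free, $\kappa(o)<0$.

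Pair (13) with $\nabla f$. In rescaled quantities this gives, at $y_\tau$,
$$-\langle(\nabla_{\Xi^\top}B)e,e\rangle-\tau h\,\langle\Xi^\top,\nabla\log h\rangle=\alpha(-\kappa-\tau h)|\Xi^\top|^2.$$
Since $0<\tau h<-\kappa$ there, we may assume $\tau h(y_\tau)\to s\in[0,-\kappa(o)]$. As $\nabla_{\partial_z}B=0$ in the limit, we obtain
$$-s\,\partial_zv(o)=\alpha(-\kappa(o)-s).$$
Hence $s>0$ and $\partial_zv(o)\le0$.

We now use the classical extreme point argument for translation-invariant equations. Let $\mathcal P$ be the set of positive solutions of
$$\Delta u-\partial_zu+|A|^2u=0,\qquad u(o)=1.$$
It is convex, compact in $C^1_{\rm loc}$, and contains $v$. The linear functional $u\mapsto\partial_zu(o)$ attains its minimum $\beta\le0$ at an extreme point $u$ of $\mathcal P$.

The translates $u_t(y,z)=u(y,z+t)$ solve the same differential equation. The uniform Harnack inequality gives $u_t\le C_tu$ on $M_\infty$. So $u$ is the sum of the positive solutions $u_t/(2C_t)$ and $u-u_t/(2C_t)$. Extremality forces $u_t=u_t(o)\,u$, and hence $\partial_zu=\beta u$. Therefore
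$$\Delta u+|A|^2u=\beta u\le0.$$
Thus $M_\infty$ is stable, and so it is a hyperplane. This contradicts $B(o)\ne0$. ∎

Propositions 7, 6(ii) and 2 prove **Theorem B(c)**. They also show that $Q$ is constant for Euclidean hypersurfaces with $2\le m\le6$. For $m=1$ we always have $Q\equiv1$.

**Proof of Corollary C.** The equation $\mathcal Lh=(1-|A|^2)h$ holds on every two-sided shrinking hypersurface. So either $h\equiv0$, and $M$ is a hyperplane by (11), or $h>0$, and (P) holds. The scalar curvature is $h^2-|A|^2$, so a lower bound for it implies (c). The first assertion follows. Positive scalar curvature forces $H\ne0$ and excludes the intrinsically flat examples, which gives the second. ∎

## 8. Proof of Theorem B(a)

Let $m\le6$. We reduce to the case of Euclidean hypersurfaces.

If $S\equiv0$, then $M$ is a single leaf, hence a hypersurface of the Euclidean space $V$, and Section 7 applies. If $df\wedge dh\equiv0$, Proposition 6(iii) applies. So assume neither holds. Then $k\ge2$, and $\mathcal H=\mathcal N^\perp$ has positive dimension at most $4$.

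Choose a nonempty connected open set $\Omega\subset M_0$ on which $df\wedge dh\ne0$ and on which $B|_{\mathcal H}$ has a constant number $q$ of distinct eigenvalues. By Lemma 4(1), $q\in\{1,2\}$. Fix $o\in\Omega$, and let $L$ be its leaf.

**Claim.** *There are orthogonal decompositions $V=V_0\oplus\dots\oplus V_q$ and $\mathcal H=\mathcal H_1\oplus\dots\oplus\mathcal H_q$, and functions $b_i$ on $L$, such that on all of $L$*
$$F_i\ne0,\qquad n_i=b_iF_i,\qquad B|_{\mathcal H_i}=b_iI\qquad(1\le i\le q). \tag{15}$$
*Here $F_i$ and $n_i$ denote the components in $V_i$.*

*Case $q=1$.* By analyticity, $B|_{\mathcal H}=b_1I$ on all of $L$. By (6), $J(n-b_1F)=0$. Take $V_0=\ker J$ and $V_1=V_0^\perp$. Since $J(F)$ is invertible, $F_1\ne0$.

*Case $q=2$.* Now $k=2$, and the eigenspaces $\mathcal H_1,\mathcal H_2$ of $B|_{\mathcal H}$ both have dimension two. On $\Omega$, $\mathcal H$ is the tangent distribution of the level sets of $(f,h)$. Up to sign, the $C_v$ are shape operators of these level sets, so they are symmetric.

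By (8), $C_vC_T$ is also symmetric for $T\in\mathcal N$. Since $V=\mathcal N\oplus\mathbb RF$ and $C_F=I$, all the $J(v)$ commute. Their joint eigenspaces are the eigenspaces of a generic $J(v)$, so they have dimension at least two by Lemma 4(1). They must therefore be $\mathcal H_1$ and $\mathcal H_2$. Thus there are $\xi_1,\xi_2\in V$ with
$$J(v)|_{\mathcal H_i}=\langle\xi_i,v\rangle I.$$

We show that $\xi_1\perp\xi_2$. Let $\Lambda$ be a small piece of the level set through $o$. For $X\in\mathcal H$ and $T,T'\in\mathcal N$,
$$\langle(\nabla_XB)T,T'\rangle=\langle(\nabla_TB)T',X\rangle=0.$$
So the trace and norm of $B|_{\mathcal N}$ are constant on $\Lambda$. So are $h$ and, by Lemma 4(3), $|B|$. Hence $B|_{\mathcal H}$ is a Codazzi tensor on $\Lambda$ with two constant eigenvalues.

Such a tensor is parallel. Indeed, its derivative is totally symmetric and vanishes whenever two arguments lie in the same eigenspace. Thus the mixed sectional curvatures of $\Lambda$ between $\mathcal H_1$ and $\mathcal H_2$ vanish.

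At $o$, the second fundamental form of $\Lambda$ in $\mathbb E$ vanishes on $\mathcal H_1\times\mathcal H_2$. On $\mathcal H_i$ it equals $S(X,Y)-\langle X,Y\rangle\xi_i$. Sum the Gauss equation over mixed pairs and use Lemma 4(2). This gives $4\langle\xi_1,\xi_2\rangle=0$.

Take $V_i=\mathbb R\xi_i$ for $i=1,2$, and let $V_0$ be the orthogonal complement of their sum. By (6), $\langle\xi_i,F\rangle\ne0$ on $L$, and (15) holds with $b_i=\langle\xi_i,n\rangle/\langle\xi_i,F\rangle$. This proves the claim.

**Construction of a hypersurface.** By (15), each $w\in V_i\cap F_i^\perp$ with $i\ge1$ is orthogonal to $n$, and so is tangent to $L$. Differentiating $n_i=b_iF_i$ gives $\langle BT,w\rangle=b_i\langle T,w\rangle$ for $T\in TL$. Hence $Bw=b_iw$.

In particular, $(F_i/|F_i|)_{i\ge1}$ is a submersion from $L$ to a product of spheres. Let $L'$ be the connected component through $o$ of a fibre. It is closed in $L$, hence complete. It is a hypersurface of $V_0\oplus\bigoplus_{i\ge1}\mathbb RF_i(o)$ with unit normal $n$.

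Put $d_i=\dim\mathcal H_i+\dim V_i-1$. Define
$$\hat F:\ L'\times\prod_{i=1}^qS^{d_i}\longrightarrow V_0\oplus\bigoplus_{i=1}^q\mathbb R^{d_i+1}\cong\mathbb R^{m+1},$$
$$\hat F(y,\sigma)=\big(F_0(y),\,|F_1(y)|\sigma_1,\dots,|F_q(y)|\sigma_q\big).$$
The domain is connected and has dimension $m$. The induced metric is $g_{L'}+\sum|F_i|^2g_{S^{d_i}}$. It is complete, because $L'$ is complete, the fibres are compact, and $|F_i|>0$.

A unit normal is $\hat n=(n_0,\,b_1|F_1|\sigma_1,\dots,b_q|F_q|\sigma_q)$. The principal curvatures are those of $L'$, together with $b_i$ repeated $d_i$ times. These are exactly the eigenvalues of $B$ at $y$, with multiplicity. Moreover $\langle\hat F,\hat n\rangle=\langle F,n\rangle=h$.

So $\hat F$ is a complete shrinking hypersurface of $\mathbb R^{m+1}$ with positive mean curvature, and its function $Q$ at $(o,\sigma)$ equals $Q(o)$. By Section 7 and Proposition 2, $Q(o)^{-2}\in\{1,\dots,m\}$.

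This holds for every $o\in\Omega$. So $Q$ is constant on $\Omega$, and on $M$ by analyticity. Proposition 2 completes the proof. ∎
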